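\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Jb}{\overline{J}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cJb}{\overline{\mathcal{J}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pun}{\mathcal{P}^{\mathrm{un}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
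\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title{Fourier--Mukai and autoduality for compactified Jacobians via Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melo, Rapagnetta and Viviani showed that the Poincar\'e bundle embeds the derived category of the generalized Jacobian of a reduced curve with locally planar singularities into the derived category of each of its fine compactified Jacobians. We give a short proof of their theorem, in every characteristic. It rests on one observation: Mumford's K\"unneth argument for abelian varieties can be applied to the operation of subtracting a point from a sheaf, even though this operation is only a rational map. The proof uses neither the equigeneric stratification nor any previously known case of the theorem. Autoduality follows as a corollary.
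\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a smooth projective curve is its own dual abelian variety, and by Mukai's theorem \cite{Muk} its Poincar\'e bundle induces an autoequivalence of its derived category. For a singular curve, the Jacobian is replaced by two spaces, the generalized Jacobian and a compactified Jacobian, and the Poincar\'e bundle lives on their product. Esteves--Gagn\'e--Kleiman \cite{EGK} established autoduality for integral curves with double points. Arinkin \cite{Ar1} treated all integral curves with locally planar singularities, and showed that the associated integral transform is fully faithful. Melo--Rapagnetta--Viviani \cite{MRV1} extended both results to reduced curves. Such curves occur as spectral curves of the Hitchin fibration, where these statements are part of the duality predicted by Donagi--Pantev \cite{DP}.

Here we give a simpler proof of the main theorem of \cite{MRV1}. We begin with the objects that it concerns.

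\subsection{Compactified Jacobians}

Throughout, $X$ is a connected reduced projective curve of arithmetic genus $g$, with locally planar singularities, over an algebraically closed field $k$ of any characteristic. Its \emph{generalized Jacobian} $J=\Pic^o(X)$ is the smooth $g$-dimensional group of line bundles having degree zero on every irreducible component.

A \emph{polarization} $\un q$ assigns a rational number to each irreducible component of $X$, with integral sum $|\un q|$. For a subcurve $Z$, write $\un q_Z$ for the sum over the components of $Z$. One calls $\un q$ \emph{general} if $\un q_Z\notin\mathbb Z$ whenever $Z$ and the complementary subcurve are both non-empty and connected. For such a $\un q$, the \emph{fine compactified Jacobian} $\Jb=\Jb_X(\un q)$ of Esteves \cite{Est} is the projective moduli scheme of the rank-1 torsion-free sheaves $I$ with
\[
\chi(I)=|\un q|\qquad\text{and}\qquad \chi(I_{|Z}/\text{torsion})\geq \un q_Z\ \text{ for all subcurves } Z .
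\]
The \emph{Poincar\'e bundle} $\cP$ is a line bundle on $\Jb\times J$, whose definition is recalled in \S\ref{S:Poincare}. For $M\in J(k)$, its restriction to $\Jb\times\{M\}$ is denoted by $\cP_M$.

\subsection{Main results}

The following three statements are those of \cite{MRV1}, with the same labels. What is new is the proof.

\begin{thmA}
For every $X$ as above and every general polarization $\un q$, the functor
\[
\Phi\colon D^b(J)\longrightarrow D^b(\Jb),\qquad \cE\longmapsto Rp_{1*}(p_2^*\cE\otimes\cP),
\]
between bounded derived categories of quasi-coherent sheaves is fully faithful.
\end{thmA}

\begin{corB}
If $M\in J(k)$ is non-trivial, then all the cohomology groups of $\cP_M$ vanish. Moreover, $H^i(\Jb,\cO_{\Jb})\cong\bigwedge^iH^1(X,\cO_X)$ for all $i$.
\end{corB}

\begin{thmC}
The assignment $M\mapsto\cP_M$ defines an isomorphism of group schemes $\beta\colon J\to\Pic^o(\Jb)$.
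\end{thmC}

In \cite[Thm.~D]{MRV1}, a separate argument then derives from these results that $\Pic^o(\Jb)=\Pic^\tau(\Jb)$. We do not revisit that argument.

\subsection{Sketch of the proof and comparison with earlier work}

As in \cite{Muk,Ar1,MRV1}, Theorem A is a formal consequence of the formula
\begin{equation}\label{E:Mumford}
K:=Rp_{2*}\cP\cong \mathbf k(0)[-g].
\end{equation}
The difficulty is to show that $K$ is supported at the origin of $J$.

The proofs known to us do this by counting dimensions in a versal family. Arinkin \cite{Ar1} combines a bound for the support on each fibre with a bound for the codimension of the equigeneric strata. He concludes with the Abel map and the theorem for smooth curves. For reducible curves, the proof in \cite{MRV1} needs in addition that the generic points of the strata correspond to nodal curves (its Theorem 3.3, whose proof is deferred to another paper), together with autoduality for nodal curves. The latter is obtained from the structure theory of \cite{OS,AN}, a study of the relative Picard scheme of the versal compactified Jacobian, the theorem of \cite{EGK}, and purity. Among later results, \cite{AF} is in characteristic zero and also rests on a codimension bound, while the derived equivalence of \cite{MRV2} builds on \cite{MRV1} and excludes small characteristics.

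We use none of these ingredients. Let $\cL$ be the universal line bundle on $X\times J$, trivialized along a smooth point $x\in X$. Put $E:=Rp_{2*}\cL$, and let $\ev\colon E\to\cO_J$ be evaluation at $x$. We prove that
\begin{equation}\label{E:split}
\ev\otimes\id\colon E\lotimes K\longrightarrow K\quad\text{has a right inverse.}
\end{equation}
A non-trivial $M\in J(k)$ has no non-zero sections. Hence $\ev$ vanishes at $M$, and so does $K$. At the origin, \eqref{E:split} gives \eqref{E:Mumford} in a few lines.

To see why \eqref{E:split} should hold, suppose that $X$ is smooth and consider
\[
a\colon X\times\Jb\longrightarrow\Jb,\qquad (y,I)\longmapsto I(x-y).
\]
Then $a^*\cP_M\cong M\boxtimes\cP_M$, and $a$ is the identity on $\{x\}\times\Jb$. So pull-back by $a$ provides the right inverse. In general, $a$ is undefined when $y$ is a singular point or $I(x-y)$ is unstable. However, coherent cohomology can be pulled back along a \emph{rational} map with regular source (Lemma \ref{L:trace}). Over the semiuniversal deformation of $X$, the source of $a$ is formally the locus of singular square matrices times a regular factor. It therefore has an explicit resolution with the same cohomology (Proposition \ref{P:Hecke}). This disposes of the singular points and of stability at the same time.

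Several of the ideas come from elsewhere. The K\"unneth argument is a variant of Mumford's \cite[\S 8, (vii)]{Mum}. The formula for $a^*\cP_M$ is the Hecke eigenproperty (see \cite{DP} and \cite[\S 6]{Ar2}), and the orthogonality of eigenobjects with distinct eigenvalues is a familiar principle of the Langlands program. Our resolution is the one-step flag scheme used in \cite{EK}. Its regularity is the analogue of the smoothness of relative nested Hilbert schemes \cite{Fel,Kiv}, and we prove it by deforming a presentation matrix, as in \cite{FGvS}. Lemma \ref{L:trace} and its proof are Bhatt's, as reported in \cite{DLMV}. Our contribution is to combine these ideas into \eqref{E:split} and to deduce \eqref{E:Mumford} from it.

\subsection{Outline of the paper}

Sections \ref{S:family} and \ref{S:Poincare} contain background on the moduli spaces and on the Poincar\'e bundle. The new argument occupies Sections \ref{S:Hecke} and \ref{S:cohomology}. Section \ref{S:proofs} draws the formal consequences.

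\subsection*{Notations}

We write $p_i$ and $p_{ij}$ for the projections from a product, $k[\eps]$ for the dual numbers, and $\mathbf k(0)$ for the structure sheaf of the origin of $J$. The category $D^b(T)$ consists of the complexes with bounded quasi-coherent cohomology on $T$. A morphism and its base changes are denoted by the same letter.

\section{Universal fine compactified Jacobians}\label{S:family}

This section lists the foundational results that we quote. They are also the starting point of \cite{MRV1}, and none of them involves the Poincar\'e bundle.

Let $\pi\colon\cX\to B$ be the effective semiuniversal deformation of $X$ (see \cite[Cor.~2.4.2, Thm.~2.5.13]{Ser} and \cite[\S 4]{MRV0}). Here $B$ is the spectrum of a power series ring over $k$. The morphism $\pi$ is flat and projective, with closed fibre $X$ and with geometrically reduced and connected fibres. Every deformation of $X$ over $k[\eps]$ is a pull-back of $\pi$. By Hensel's lemma we may fix a section $x\colon B\to\cX$ of the smooth locus of $\pi$.

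\begin{fact}[Altman--Kleiman, Esteves, Fantechi--G\"ottsche--van Straten, Melo--Rapagnetta--Viviani]\label{F:Jbar}
Flat families of simple rank-1 torsion-free sheaves on the fibres of $\pi$, taken up to twist by line bundles from the base, have a fine moduli scheme over $B$. It contains an open subscheme $\cJb$ with closed fibre $\Jb$, and:
\begin{enumerate}[(i)]
\item $\cJb$ is regular, and it is flat and projective over $B$;
\item $\Jb$ is a connected reduced local complete intersection of pure dimension $g$, with trivial dualizing sheaf.
\end{enumerate}
\end{fact}

\begin{proof}
See \cite[Fact~4.4, Thm.~A, Thm.~C]{MRV0}, which build on \cite{AK,Est,FGvS}.
\end{proof}

\begin{fact}[{\cite[\S 9.3, Thm.~7]{BLR}}]\label{F:J}
The generalized Jacobians of the fibres of $\pi$ form a smooth separated group scheme $\cJ=\Pic^o_{\cX/B}$ of finite type over $B$. Its fibres are geometrically integral.
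\end{fact}

We fix a universal sheaf $\cI$ on $\cX\times_B\cJb$, and a universal line bundle $\cL$ on $\cX\times_B\cJ$ trivialized along $x$. Note that a flat family of rank-1 torsion-free sheaves is invertible along the smooth locus of the family of curves.

\section{The Poincar\'e bundle}\label{S:Poincare}

We now recall the definition of $\cP$ and verify the standard identities that we need (compare \cite{EGK,Ar1,MRV1}).

Let $T$ be a Noetherian $B$-scheme. A $T$-flat coherent sheaf $F$ on $\cX_T$ has a determinant of cohomology $\cD(F)$, which is a line bundle on $T$ \cite{KM}. It commutes with base change and is multiplicative in short exact sequences. Moreover, $\cD(F\otimes\pi^*N)\cong\cD(F)\otimes N^{\chi(F)}$ for a line bundle $N$ on $T$, where $\chi$ is the fibrewise Euler characteristic.

Let $I$ be a flat family of rank-1 torsion-free sheaves on $\cX_T$, and let $M$ be a line bundle on $\cX_T$ defining a point of $\cJ(T)$. We put
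\[
\langle I,M\rangle:=\cD(I\otimes M)^{-1}\otimes\cD(M)\otimes\cD(I).
\]
The \emph{universal Poincar\'e bundle} is $\Pun:=\langle\cI,\cL\rangle$ on $\cJb\times_B\cJ$, and $\cP$ is its restriction to $\Jb\times J$.

\begin{lemma}\label{L:Poincare}
With this notation:
\begin{enumerate}[(i)]
\item $\langle I,\cO\rangle$ is trivial, and $\langle I\otimes\pi^*N,M\rangle\cong\langle I,M\rangle$ for every line bundle $N$ on $T$;
\item $\langle I(-y),M\rangle\cong\langle I,M\rangle\otimes y^*M$ for every section $y$ of the smooth locus of $\cX_T\to T$;
\item $\cP_{M\otimes M'}\cong\cP_M\otimes\cP_{M'}$ for all $M,M'\in J(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\cD(\cO)$ comes from the local scheme $B$ and $\chi(I\otimes M)=\chi(I)$. If $F$ is invertible along $y$, the sequence $0\to F(-y)\to F\to y_*y^*F\to0$ gives
\begin{equation}\label{E:det}
\cD(F(-y))\cong\cD(F)\otimes(y^*F)^{-1}.
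\end{equation}
Taking $F=I$ and $F=I\otimes M$ yields (ii). For (iii), write $M=\cO_X(\sum n_iy_i)$ with the $y_i$ smooth points. Repeated use of \eqref{E:det} gives $\cP_M\cong\bigotimes_i(\cI_{|\{y_i\}\times\Jb})^{-n_i}$, which is additive in the divisor.
\end{proof}

Other choices of universal sheaves change $\cP$ only by the pull-back of a line bundle on $J$. This affects none of the statements of the introduction.

\section{The Hecke correspondence}\label{S:Hecke}

In this section we prove the two results that will allow us to pull back cohomology along the rational map $a$. Set
\[
\cY:=\cX\times_B\cJb,\qquad h\colon\cH:=\Proj\Sym\cI\longrightarrow\cY .
\]
Thus $\cH$ parametrizes sheaves together with a quotient of length one. The morphism $h$ is projective and surjective, and it is an isomorphism wherever $\cI$ is invertible.

\begin{prop}\label{P:Hecke}
The scheme $\cH$ is regular and integral, and $\cO_\cY\to Rh_*\cO_\cH$ is an isomorphism.
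\end{prop}

\begin{proof}
Since $\cY$ is proper over $B$, its closed points are the pairs $(p,I)\in X(k)\times\Jb(k)$. Fix one. Choose an affine neighbourhood $V$ of $p$ in $X$ with $V\setminus\{p\}$ smooth, and a closed embedding of $V$ in a smooth affine surface $S$. The stalk $I_p$ has depth one, hence projective dimension one over $\cO_{S,p}$. After shrinking, we therefore have a resolution
\[
0\longrightarrow\cO_S^r\xrightarrow{\ \varphi_0\ }\cO_S^r\longrightarrow I_{|V}\longrightarrow0,\qquad\varphi_0(p)=0 .
\]
As $V$ is reduced and $I$ has rank one on each component, $\det\varphi_0$ is an equation for $V$.

Write $\wh\cO_{S,p}=k[[z,w]]$. Let $A$ be the completed local ring of $\cJb$ at $I$, and put $Q:=A[[z,w]]$. This is a regular local ring by Fact \ref{F:Jbar}(i). Lifting $z$ and $w$ gives a surjection of $A$-algebras $Q\to\wh\cO_{\cY,(p,I)}$. The completed stalk of $\cI$ is flat over $A$, so it is the cokernel of an $r\times r$ matrix $\varphi$ over $Q$ which lifts $\varphi_0$.

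\smallskip
\noindent\underline{Claim:} The $r^2$ entries of $\varphi$ are linearly independent in $\m_Q/\m_Q^2$.
\smallskip

It suffices to find, for each $r\times r$ matrix $C$ over $k$, a $k$-algebra homomorphism $Q\to k[\eps]$ sending $\varphi$ to $\eps C$. Consider the curve $\det(\varphi_0+\eps C)=0$ in $S\times\Spec k[\eps]$ and the sheaf $\coker(\varphi_0+\eps C)$ on it. Both are flat over $k[\eps]$, because $\det\varphi_0$ is a non-zero divisor. They form a deformation of the pair $(V,I_{|V})$. This deformation is trivial over $V\setminus\{p\}$, a smooth affine curve on which $I$ is invertible. Gluing it to the trivial deformation over $X\setminus\{p\}$, we obtain a deformation of $(X,I)$.

By versality of $\pi$ and Fact \ref{F:Jbar}, the latter deformation is induced by some homomorphism $\alpha\colon A\to k[\eps]$. Completing at $p$, we get a map from $Q$ to $k[\eps][[z,w]]/(\det(\varphi_0+\eps C))$. Lift it to a homomorphism
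\[
\wt\alpha\colon Q\longrightarrow k[\eps][[z,w]]
\]
which extends $\alpha$ and fixes $z,w$ modulo $\eps$. Then $\coker\wt\alpha(\varphi)\cong\coker(\varphi_0+\eps C)$, by an isomorphism which is the identity modulo $\eps$. Lifting this isomorphism to the presentations gives
\[
\wt\alpha(\varphi)=G\,(\varphi_0+\eps C)\,G',\qquad G\equiv G'\equiv1 \pmod\eps .
\]
At $z=w=0$ the right-hand side becomes $\eps C$. This proves the Claim.

\smallskip
Let $\wh\cH$ be the base change of $\cH$ to $\wh\cO_{\cY,(p,I)}$. It is the subscheme of $\mathbb P^{r-1}_Q$ defined by the $r$ equations
\[
\lambda_1\varphi_{1j}+\dots+\lambda_r\varphi_{rj}=0\qquad(1\leq j\leq r),
\]
where the $\lambda_i$ are homogeneous coordinates. By the Claim, these equations are part of a regular system of parameters at every closed point of $\mathbb P^{r-1}_Q$. Hence $\wh\cH$ is regular, and its structure sheaf is resolved by the Koszul complex
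\[
\cO(-r)\longrightarrow\cdots\longrightarrow\cO(-1)^{\oplus r}\longrightarrow\cO .
\]
The only non-zero cohomology groups of its terms are $H^0(\cO)=Q$ and $H^{r-1}(\cO(-r))$, which lie in total degrees $0$ and $-1$. So $H^i(\cO_{\wh\cH})=0$ for $i>0$, and $Q\to H^0(\cO_{\wh\cH})$ is surjective.

Completion is faithfully flat and the closed point was arbitrary. Therefore $\cH$ is regular, $R^ih_*\cO_\cH=0$ for $i>0$, and $\cO_\cY\to h_*\cO_\cH$ is surjective. This map is also injective, because $h$ is surjective and $\cY$ is reduced, being flat with reduced fibres over $\cJb$. Finally, $\cY$ is connected since $X\times\Jb$ is. So $\cH$ is connected, hence integral.
\end{proof}

\begin{lemma}[{Bhatt, see \cite[Lemma~2.4]{DLMV}}]\label{L:trace}
Let $\mu\colon W\to T$ be a proper birational morphism of integral Noetherian schemes, with $T$ regular. Then $\cO_T\to R\mu_*\cO_W$ has a left inverse in $D^b(T)$.
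\end{lemma}

\begin{proof}
The complex $\cA:=R\mu_*\cO_W$ has bounded coherent cohomology, so it is perfect. Its multiplication and the trace give morphisms
\[
\cA\longrightarrow R\mathcal{H}om(\cA,\cA)\cong\cA^\vee\lotimes\cA\longrightarrow\cO_T .
\]
Composing with $\cO_T\to\cA$, we get a regular function on $T$. It equals $1$ on the dense open set over which $\mu$ is an isomorphism, hence everywhere.
\end{proof}

\section{Cohomology of the Poincar\'e bundle}\label{S:cohomology}

We can now establish \eqref{E:split} and \eqref{E:Mumford}. Recall that $K=Rp_{2*}\cP$ and $E=Rp_{2*}(\cL_{|X\times J})$. These are perfect complexes on $J$, with derived fibres $R\Gamma(\Jb,\cP_M)$ and $R\Gamma(X,M)$ at $M\in J(k)$.

\begin{prop}\label{P:split}
The morphism $\ev\otimes\id\colon E\lotimes K\to K$ has a right inverse in $D^b(J)$.
\end{prop}

\begin{proof}
For a $B$-scheme $T$, put $T_\cJ:=T\times_B\cJ$. If $T$ is proper over $B$ and $N$ is a line bundle on $T_\cJ$, write $R(T,N)\in D^b(\cJ)$ for the derived direct image of $N$.

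Consider the line bundle $\cN:=\cL\boxtimes\Pun$ on $\cY_\cJ=\cX\times_B\cJb\times_B\cJ$, and the section $s\colon\cJb\to\cY$ given by $I\mapsto(x,I)$. We have $s^*\cN=\Pun$. The K\"unneth formula identifies the restriction map
\[
s^*\colon R(\cY,\cN)\longrightarrow R(\cJb,\Pun)
\]
with $x^*\otimes\id\colon R(\cX,\cL)\lotimes R(\cJb,\Pun)\to R(\cJb,\Pun)$. Since $\cX$ and $\cJb$ are flat over $B$, its derived restriction to $J$ is $\ev\otimes\id$. It is therefore enough to find a right inverse of $s^*$.

Over the open set of pairs $(y,I)\in\cY$ with $y$ a smooth point of its fibre, the sheaves $I(x-y)$ form a flat family of simple rank-1 torsion-free sheaves. Let $U$ be the open subset where they belong to $\cJb$. We get a $B$-morphism
\[
a\colon U\longrightarrow\cJb,\qquad(y,I)\longmapsto I(x-y).
\]
The section $s$ takes values in $U$, and $a\circ s=\id$.

As $h$ is an isomorphism over $U$, we may view $U$ as a dense open subset of $\cH$. Let $W$ be the normalization of the closure of the graph of $a$ in $\cH\times_B\cJb$. The normalization map is finite because $B$ is excellent. So the projection $\mu\colon W\to\cH$ is proper and birational, the map $\nu:=h\circ\mu\colon W\to\cY$ is an isomorphism over $U$, and $a$ extends to $a\colon W\to\cJb$. In particular, $s$ lifts to $\wt s\colon\cJb\to W$, with $a\circ\wt s=\id$.

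\smallskip
\noindent\underline{Claim 1:} There is an isomorphism $\theta\colon a^*\Pun\to\nu^*\cN$ on $W_\cJ$.
\smallskip

Put $\Lambda:=\nu^*\cN\otimes(a^*\Pun)^{-1}$. By Lemma \ref{L:Poincare}(i),(ii) and the triviality of $x^*\cL$, the bundle $\Lambda$ has a generator $\theta$ over $U_\cJ$. By Lemma \ref{L:Poincare}(i), its restriction to the zero section $W\subset W_\cJ$ has a generator $e$. After multiplying $\theta$ by a unit on $U$, we may assume that it restricts to $e_{|U}$ along the zero section.

The morphism $W_\cJ\to W$ is smooth with geometrically integral fibres. Hence $W_\cJ$ is normal, and the divisor of the rational section $\theta$ has the form $\sum m_DD_\cJ$, where $D$ runs over the prime divisors of $W$ outside $U$. If $t$ is a uniformizer of $\cO_{W,D}$, then $t^{-m_D}\theta$ generates $\Lambda$ on $(\Spec\cO_{W,D})_\cJ$. Restricting to the zero section, we see that $t^{-m_D}e$ is a generator over $\cO_{W,D}$, so $m_D=0$. Thus $\theta$ generates $\Lambda$ everywhere.

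\smallskip
\noindent\underline{Claim 2:} There is a morphism $\tau\colon R(W,\nu^*\cN)\to R(\cY,\cN)$ such that $s^*\circ\tau=\wt s^{\,*}$.
\smallskip

Apply Lemma \ref{L:trace} to $\mu$ and push forward by $h$. In view of Proposition \ref{P:Hecke}, this gives a left inverse of $\cO_\cY\to R\nu_*\cO_W$. By flat base change and the projection formula, we obtain a left inverse $\rho$ of the natural map $\cN\to R\nu_*\nu^*\cN$ on $\cY_\cJ$. Over $U_\cJ$ the natural map is an isomorphism, so $\rho$ is its inverse there. Hence the two morphisms
\[
s^*\circ\rho,\ \ \wt s^{\,*}\colon\ R\nu_*\nu^*\cN\longrightarrow s_*s^*\cN
\]
agree over $U_\cJ$. Their target is the derived direct image of its own restriction to $U_\cJ$, so by adjunction they are equal. We take for $\tau$ the direct image of $\rho$ on $\cJ$.

\smallskip
Now consider the composition
\[
R(\cJb,\Pun)\xrightarrow{\ a^*\ }R(W,a^*\Pun)\xrightarrow{\ \theta\ }R(W,\nu^*\cN)\xrightarrow{\ \tau\ }R(\cY,\cN)\xrightarrow{\ s^*\ }R(\cJb,\Pun).
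\]
By Claim 2 it equals $\wt s^{\,*}\circ\theta\circ a^*$. Since $a\circ\wt s=\id$, this is the map induced by the automorphism $\wt s^{\,*}(\theta)$ of the line bundle $\Pun$. It is thus an isomorphism, and $s^*$ has a right inverse.
\end{proof}

\begin{thm}\label{T:Mumford}
We have $K\cong\mathbf k(0)[-g]$.
\end{thm}

\begin{proof}
Let $M\in J(k)$ be non-trivial. On each irreducible component of $X$, a section of $M$ is either zero or nowhere zero. Since $X$ is connected and reduced, it follows that $H^0(X,M)=0$. So the derived fibre $R\Gamma(X,M)\to k$ of $\ev$ at $M$ is the zero morphism. By Proposition \ref{P:split}, the derived fibre of $K$ at $M$ vanishes. Hence $K$ is supported at the origin.

We may now work over the regular local ring $A:=\cO_{J,0}$ of dimension $g$, with maximal ideal $\m$. Since $h^0(\cO_X)=1$ and $h^1(\cO_X)=g$, a minimal free complex representing $E$ has the form
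\[
A\xrightarrow{\ (f_1,\dots,f_g)\ }A^g
\]
in degrees $0$ and $1$, where $\mathfrak a:=(f_1,\dots,f_g)\subseteq\m$. Modulo $\mathfrak a$ the differential vanishes. So $1\in H^0(\cO_X)$ lifts to a section of $\cL$ on $X\times\Spec A/\mathfrak a$, and this section is a trivialization. By the universal property of $J$, the natural map $\Spec A/\mathfrak a\to J$ is the zero map. Thus $\mathfrak a=\m$.

The complex $K\lotimes k=R\Gamma(\Jb,\cO_{\Jb})$ has its lowest cohomology in degree $0$, where it equals $k$, because $\Jb$ is connected and reduced. In particular $K\neq0$. Let $F:=H^i(K)$ be its lowest non-zero cohomology module. Then
\[
H^i(E\lotimes K)=\ker\bigl(F\xrightarrow{\ (f_1,\dots,f_g)\ }F^g\bigr)
\]
is killed by $\m$, and it surjects onto $F$ by Proposition \ref{P:split}. So $F$ is a direct sum of copies of $k$. Since $k$ has projective dimension $g$ over $A$, the lowest cohomology of $K\lotimes k$ is $\Tor^A_g(F,k)\cong F$, in degree $i-g$. Comparing the two descriptions, we get $i=g$ and $F\cong k$. Finally, $H^j(K)=0$ for $j>g$ because $\dim\Jb=g$.
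\end{proof}

\section{Proof of Theorem A, Corollary B and Theorem C}\label{S:proofs}

What remains is formal. The first two proofs follow Mukai's method \cite[Thm.~2.2]{Muk}, as do those in \cite{Ar1,MRV1}.

\begin{proof}[Proof of Theorem A]
By Fact \ref{F:Jbar}(ii), the projective morphism $p_2\colon\Jb\times J\to J$ satisfies $p_2^!\cong p_2^*[g]$. Grothendieck duality then shows that $\Phi$ has the left adjoint
\[
\Psi\colon D^b(\Jb)\longrightarrow D^b(J),\qquad\cF\longmapsto Rp_{2*}(p_1^*\cF\otimes\cP^{-1})[g].
\]
The composition $\Psi\Phi$ is the integral functor with kernel $Rp_{13*}(p_{21}^*\cP\otimes p_{23}^*\cP^{-1})[g]$, where the projections are those of $J\times\Jb\times J$.

Let $d\colon J\times J\to J$ be the flat morphism $(M,M')\mapsto M\otimes (M')^{-1}$. By Lemma \ref{L:Poincare}(iii), the line bundles $p_{21}^*\cP\otimes p_{23}^*\cP^{-1}$ and $d^*\cP$ are isomorphic on all closed fibres of $p_{13}$. Since $J\times J$ is reduced and $H^0(\cO_{\Jb})=k$, the seesaw principle says that they differ by the pull-back of a line bundle $L$ on $J\times J$. By flat base change and Theorem \ref{T:Mumford}, the kernel of $\Psi\Phi$ is
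\[
d^*K[g]\otimes L\cong d^*\mathbf k(0)\otimes L\cong L_{|\Delta},
\]
where $\Delta$ is the diagonal. So $\Psi\Phi$ is tensor product with a line bundle, hence an equivalence.

For $\cE,\cE'\in D^b(J)$, the composition
\[
\Hom(\cE,\cE')\xrightarrow{\ \Phi\ }\Hom(\Phi\cE,\Phi\cE')\xrightarrow{\ \Psi\ }\Hom(\Psi\Phi\cE,\Psi\Phi\cE')
\]
is therefore bijective. The second arrow is injective, because composing it with the counit $\Psi\Phi\cE'\to\cE'$ gives the adjunction bijection. Hence the first arrow is bijective.
\end{proof}

\begin{proof}[Proof of Corollary B]
The vanishing was the first step in the proof of Theorem \ref{T:Mumford}. Since $\Phi(\mathbf k(0))\cong\cO_{\Jb}$, Theorem A and the Koszul resolution give
\[
H^i(\Jb,\cO_{\Jb})\cong\Ext^i_J(\mathbf k(0),\mathbf k(0))\cong\textstyle\bigwedge^iT_0J=\bigwedge^iH^1(X,\cO_X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
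As $J$ is reduced, Lemma \ref{L:Poincare}(iii) shows that $\beta$ is a homomorphism. Let $Z\subseteq J$ be its scheme-theoretic kernel. Then $\cP_{|\Jb\times Z}$ is the pull-back of a line bundle $N$ on $Z$. The top direct image $R^gp_{2*}$ commutes with base change, so Theorem \ref{T:Mumford} and Corollary B give
\[
\mathbf k(0)\otimes\cO_Z\cong H^g(\Jb,\cO_{\Jb})\otimes_kN\cong N .
\]
Thus $Z$ is the reduced origin and $\beta$ is a closed embedding. The connected group scheme $\Pic^o(\Jb)$ therefore has dimension at least $g$, while its tangent space $H^1(\Jb,\cO_{\Jb})$ has dimension $g$. So it is smooth and irreducible of dimension $g$, and $\beta$ is an isomorphism.
\end{proof}

\end{document}
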